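\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}

\begin{document}

\title[Products in Besov and Triebel--Lizorkin Spaces]{Besov and Triebel--Lizorkin Spaces on Filtered Lie Groups: A Short Proof of the Product Estimates}
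\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020}: 46E36, 22E30.}

\begin{abstract}
We give a short proof of Calzi's product estimates for Besov and Triebel--Lizorkin spaces on a connected filtered Lie group, for the full range of indices. His characterizations of the pointwise multipliers of these spaces follow from the same identity, after division by a slowly varying weight.
\end{abstract}

\maketitle

\section{Introduction}

A basic feature of the Besov and Triebel--Lizorkin spaces of positive smoothness on $\mathbb{R}^n$ is that they obey a Leibniz rule: the norm of a product is controlled by putting all the regularity on one factor at a time. On Lie groups with a sub-Laplacian, rules of this kind were proved, among others, by Gallagher and Sire~\cite{GS}, by Feneuil~\cite{Feneuil}, and by Bruno, Peloso, and Vallarino~\cite{BPV}. Sub-Laplacians, as well as positive Rockland operators, belong to the class of weighted subcoercive operators of ter Elst and Robinson~\cite{ER}. Bruno, Calzi, and Peloso~\cite{BCP} used the heat semigroups of these operators to define spaces $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$ on a connected filtered Lie group, and Calzi~\cite[Theorem 3.1]{Calzi} then proved that
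\begin{equation}\label{eq:intro}
\norm{fg}_{A^{p,q}_\alpha}\le C\norm{f}_{A^{p_1,q}_\alpha}\norm{g}_{L^{p_2}}+C\norm{f}_{L^{p_3}}\norm{g}_{A^{p_4,q}_\alpha}
\end{equation}
for $A\in\{B,F\}$, $\alpha>0$, and $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$ (cf.~Theorem~\ref{teo:main} below for the precise statement).

The proof in~\cite{Calzi} splits $fg$ into three paraproducts, following~\cite{Feneuil,BPV}; the same scheme is used in other settings in~\cite{Bruno,BGG}. The third paraproduct needs an argument of its own. One has to double the power of the operator which appears in the norms, distinguish cases according to which factor receives more derivatives, and invoke a characterization of the spaces by maximal functions~\cite[Proposition 6.9]{BCP}. To describe the pointwise multipliers, one then constructs localized norms and, for Besov spaces, estimates the paraproducts anew.

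Here we start from a smoothing family $(P_s)$, set $R_s=-s\partial_sP_s$, and write
\begin{equation}\label{eq:product}
fg=(P_1f)(P_1g)+\int_0^1\big((R_sf)(P_sg)+(P_sf)(R_sg)\big)\,\frac{\dd s}{s}.
\end{equation}
Since $\alpha>0$, no cancellation is needed to estimate an integral $\int_0^1u_s\,\frac{\dd s}s$. It suffices to control a pointwise quantity $[u_s]_s$, the size of $u_s$ and of its derivatives at the scale corresponding to $s$, and this quantity is submultiplicative. In this way we shall:
\begin{itemize}
\item prove~\eqref{eq:intro} for all the indices allowed in~\cite{Calzi}, treating both scales at once and working only with the norms which define them;
\item recover the three multiplier theorems~\cite[Theorems 5.4, 6.6, and 6.10]{Calzi}, endpoints included, by applying~\eqref{eq:product} to $f$ and $wg$ for a suitable weight $w$.
\end{itemize}
From the theory of filtered groups we only take the volume estimates and the basic properties of the heat semigroup, stated in Section~\ref{sec:2}. We do not assume any equivalence of norms, nor any embedding, duality, or interpolation theorem for $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$. The results of~\cite{Calzi} on localized norms and on differences are neither used nor reproved.

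Both ingredients of the proof have precedents. The two-term identity~\eqref{eq:product} is the inhomogeneous form of the one used by Bernicot, Coulhon, and Frey~\cite[Lemma 3.1]{BCF} for Sobolev spaces of order less than $1$ on Dirichlet spaces. Lemma~\ref{lem:synthesis} is a semigroup version of a classical Euclidean criterion for series of smooth functions, which Meyer~\cite{Meyer} combined with telescoping sums to estimate nonlinear expressions. What we add is the observation that the two together give~\eqref{eq:intro} directly in the present generality, and the weight argument of Section~\ref{sec:4}.

\smallskip

Section~\ref{sec:2} fixes the notation and proves the maximal inequalities we need. The product estimates are proved in Section~\ref{sec:3}. Section~\ref{sec:4}, on which that proof does not depend, deals with multipliers.

\section{Preliminaries}\label{sec:2}

We write $a\lesssim a'$ if $a\le Ca'$ for a constant $C$ which may depend on the group, the operator, the indices, and the other fixed data, but not on the functions being estimated or on the variables $s,t,x,j$. We write $a\asymp a'$ if $a\lesssim a'\lesssim a$.

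\subsection{Filtrations and the Heat Semigroup}

Our setting is that of~\cite{BCP,Calzi}. Let $G$ be a connected real Lie group with a relatively invariant measure $\beta=\Delta_L\cdot\beta_L$, where $\beta_L$ is a left Haar measure and $\Delta_L$ is a positive character. We abbreviate $\norm{\,\cdot\,}_{L^p(\beta)}$ to $\norm{\,\cdot\,}_p$.

The Lie algebra $\gf$ of left-invariant vector fields carries an increasing filtration $(\gf_\lambda)$. Choose a basis $X_1,\dots,X_n$, with degrees $d_1,\dots,d_n\ge1$, such that each $\gf_\lambda$ is spanned by the $X_i$ with $d_i\le\lambda$, and set $Q_*\coloneqq\sum_id_i$. For a possibly empty word $I=(i_1,\dots,i_k)$, set $X_I\coloneqq X_{i_1}\cdots X_{i_k}$ and $d_I\coloneqq d_{i_1}+\dots+d_{i_k}$.

Let $d(x,y)=\abs{y^{-1}x}_*$ be the control distance associated with the filtration. Its balls are relatively compact, and (cf.~\cite[Section 4.3 and Lemma 4.14]{BCP})
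\begin{equation}\label{eq:volume}
\beta_L(B(x,r))\asymp r^{Q_*}\quad(r\le1),\qquad
\beta_L(B(x,r))\lesssim\ee^{cr}\quad(r\ge1),\qquad
\chi(x)\lesssim\ee^{c\abs{x}_*},
\end{equation}
where $\chi$ is any fixed positive character and $c$ is large enough. The space $\Sc(G)$ consists of the smooth functions which decay faster than every exponential of $\abs{\,\cdot\,}_*$, together with all their invariant derivatives; $C_c^\infty(G)$ is dense in it. We call a function $u$ \emph{tempered} if $\ee^{-c\abs{\,\cdot\,}_*}u\in L^1(\beta)$ for some $c$, and identify it with $u\cdot\beta\in\Sc'(G)$. All the elements of $L^p(\beta)$, $p\in[1,\infty]$, are tempered.

Fix a weighted subcoercive operator $\Lc=\sum_{d_I\le\Df}c_IX_I$ of degree $\Df\ge2$, and set
\[
p_{b,t}(x)\coloneqq t^{-Q_*/\Df}\exp\big(-b(\abs{x}_*^\Df/t)^{1/(\Df-1)}\big)\qquad(b,t>0).
\]
Subcoercivity will only be used through the following result, which underlies the very definition of the spaces. The kernel and its bounds are due to ter Elst and Robinson~\cite{ER}; cf.~\cite[Theorems 4.8 and 5.4, Lemma 5.13]{BCP} for the present setting and the action on $\Sc'(G)$.

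\begin{teo}\label{teo:heat}
There are kernels $h_t\in\Sc(G)$, $t>0$, with the following properties.
\begin{enumerate}
\item[\textnormal{(1)}] The operators $\ee^{-t\Lc}f=f*h_t$ form a semigroup on $\Sc'(G)$ and commute with $\Lc$. The function $\ee^{-t\Lc}f$ is tempered, is smooth in $(t,x)$, solves $\partial_tu=-\Lc u$, and tends to $f$ in $\Sc'(G)$ as $t\to0^+$.
\item[\textnormal{(2)}] For every word $I$ there is $b>0$ such that $\abs{X_Ih_t}\lesssim t^{-d_I/\Df}p_{b,t}$ for $t\in(0,2]$.
\end{enumerate}
\end{teo}

On tempered functions the semigroup is the same for $\beta$ and for $\beta_L$, and
\begin{equation}\label{eq:kernel}
X_I\ee^{-t\Lc}u(x)=\int_Gu(y)(X_Ih_t)(y^{-1}x)\,\dd\beta_L(y).
\end{equation}

\subsection{Gaussian Estimates}

Unless otherwise stated, $s$ and $t$ range in $(0,1]$, and $L^q_t$ stands for $L^q((0,1],\dd t/t)$. Define
\[
T_{b,t}u(x)\coloneqq\int_G\abs{u(y)}p_{b,t}(y^{-1}x)\,\dd\beta_L(y),\qquad T_b^*u\coloneqq\sup_{t\in(0,1]}T_{b,t}u.
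\]
Since $\Df/(\Df-1)>1$, for all fixed $b,c>0$ one has
\begin{equation}\label{eq:absorb}
\ee^{c\abs{\,\cdot\,}_*}p_{b,t}\lesssim p_{b/2,t}.
\end{equation}
The next lemma is standard (cf.~\cite[Lemmas 5.10 and 5.11]{BCP}), and is also an input of the proof in~\cite{Calzi}. We include a proof for completeness; its last part is the usual duality argument, as in~\cite{FS}.

\begin{lem}\label{lem:max}
Take $b>0$ and $p,q\in[1,\infty]$. Then:
\begin{enumerate}
\item[\textnormal{(i)}] $\norm{T_{b,t}u}_p\lesssim\norm{u}_p$;
\item[\textnormal{(ii)}] $\norm{T_b^*u}_p\lesssim\norm{u}_p$ if $p>1$;
\item[\textnormal{(iii)}] $\norm[\big]{\norm{T_{b,t}u_t}_{L^q_t}}_p\lesssim\norm[\big]{\norm{u_t}_{L^q_t}}_p$ for every measurable family $(u_t)$, if $1<p<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:volume} and~\eqref{eq:absorb}, $\Delta_L^{1/p}T_{b,t}u\lesssim T_{b/2,t}(\Delta_L^{1/p}u)$. We may thus assume that $\beta=\beta_L$, so that $T_{b,t}$ has a symmetric kernel. The operator $Hu(x)\coloneqq\sup_{r\le1}r^{-Q_*}\int_{B(x,r)}\abs u\,\dd\beta$ is bounded on $L^p$ for $p>1$, by~\eqref{eq:volume} and the usual Vitali covering argument. Split $B(x,1)$ into dyadic annuli at the scale $t^{1/\Df}$, and observe that $p_{b,t}\lesssim p_{b/2,1}$ outside $B(e,1)$. This gives
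\[
T_{b,t}u\lesssim\Big(1+\sum_{k\ge0}2^{(k+1)Q_*}\ee^{-b2^{k}}\Big)Hu+T_{b/2,1}u.
\]
Since $p_{b/2,1}$ is integrable, $T_{b/2,1}$ is bounded on every $L^p$ by Schur's test. This proves (ii). In particular $T_{b,t}1\lesssim1$, and (i) follows from Schur's test.

If $q\le p<\infty$, then $(T_{b,t}u)^q\lesssim T_{b,t}(\abs u^q)$ by H\"older's inequality. Hence, for $\psi\ge0$,
\[
\int_G\norm{T_{b,t}u_t}_{L^q_t}^q\,\psi\,\dd\beta\lesssim\int_G\norm{u_t}_{L^q_t}^q\,T_b^*\psi\,\dd\beta\lesssim\norm[\big]{\norm{u_t}_{L^q_t}}_p^q\,\norm{\psi}_{(p/q)'}
\]
by symmetry and (ii). This is (iii) for $q\le p$. If $q>p>1$, then $q'<p'<\infty$, and (iii) follows by duality.
\end{proof}

\subsection{Besov and Triebel--Lizorkin Spaces}

Fix $\alpha>0$ and $q\in[1,\infty]$, and set
\[
\theta\coloneqq\alpha/\Df,\qquad m\coloneqq\lfloor\theta\rfloor+1,\qquad W_t\coloneqq(t\Lc)^m\ee^{-t\Lc}.
\]
The letter $A$ stands either for $B$, and then $p\in[1,\infty]$, or for $F$, and then $p\in(1,\infty)$.

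\begin{deff}
For a measurable family $(u_t)$ of functions on $G$, set
\[
\As^p(u_t)\coloneqq
\begin{cases}
\norm[\big]{t^{-\theta}\norm{u_t}_p}_{L^q_t}&\text{if $A=B$,}\\[3pt]
\norm[\big]{\norm{t^{-\theta}u_t}_{L^q_t}}_p&\text{if $A=F$.}
\end{cases}
\]
The space $A^p=A^{p,q}_\alpha(\beta)$ consists of the $f\in\Sc'(G)$ such that
\[
\norm f_{A^p}\coloneqq\norm{\ee^{-\Lc}f}_p+\As^p(W_tf)<\infty.
\]
\end{deff}

We shall use the following three properties of $\As^p$:
\begin{gather}
\As^p(T_{b,t}u_t)\lesssim\As^p(u_t),\label{eq:A1}\\
\norm[\Big]{\int_0^1\abs{u_s}\,\frac{\dd s}s}_p\lesssim\As^p(u_t),\label{eq:A2}\\
\As^p\Big(t^m\abs v+\int_0^1\min(1,t/s)^m\abs{u_s}\,\frac{\dd s}s\Big)\lesssim\norm v_p+\As^p(u_t).\label{eq:A3}
\end{gather}
The first is contained in Lemma~\ref{lem:max}. The second is H\"older's inequality, since $\theta>0$. The third holds because $t^{m-\theta}\in L^q_t$, and by Young's inequality on the multiplicative group $(0,\infty)$, on which $r\mapsto r^{-\theta}\min(1,r)^m$ is integrable. When $A=B$, in~\eqref{eq:A2} and~\eqref{eq:A3} one first moves the $L^p$ norm inside the integral.

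\section{Algebra Properties}\label{sec:3}

\begin{teo}\label{teo:main}
Take $\alpha>0$ and $p,p_1,\dots,p_4,q\in[1,\infty]$ with $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$. Assume that either
\begin{enumerate}
\item[\textnormal{(i)}] $A=B$; or
\item[\textnormal{(ii)}] $A=F$, $p,p_1,p_4\in(1,\infty)$, and $p_2,p_3\in(1,\infty]$.
\end{enumerate}
Then
\[
\norm{fg}_{A^{p,q}_\alpha(\beta)}\lesssim\norm f_{A^{p_1,q}_\alpha(\beta)}\norm g_{L^{p_2}(\beta)}+\norm f_{L^{p_3}(\beta)}\norm g_{A^{p_4,q}_\alpha(\beta)}
\]
whenever $f\in A^{p_1,q}_\alpha(\beta)\cap L^{p_3}(\beta)$ and $g\in A^{p_4,q}_\alpha(\beta)\cap L^{p_2}(\beta)$.
\end{teo}

This is~\cite[Theorem 3.1]{Calzi}; for sub-Laplacians it is~\cite[Theorem 7.1]{BPV}. It shows in particular that $A^{p,q}_\alpha(\beta)\cap L^\infty(\beta)$ is an algebra. The proof requires one definition and two lemmas, the first of which builds elements of $A^p$ out of smooth pieces, while the second takes them apart.

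\begin{deff}
For $u\in C^\infty(G)$, we define the function $[u]_t$ on $G$ by
\[
[u]_t\coloneqq\sum_{d_I\le m\Df}t^{d_I/\Df}\abs{X_Iu}.
\]
\end{deff}

The sum is finite. Since $\Lc^m$ is a linear combination of the $X_I$ with $d_I\le m\Df$, and $X_I(uv)$ is a sum of terms $(X_{I'}u)(X_{I''}v)$ with $d_{I'}+d_{I''}=d_I$, we have
\begin{equation}\label{eq:leibniz}
\abs u+\abs{(t\Lc)^mu}\lesssim[u]_t,\qquad[uv]_t\lesssim[u]_t[v]_t.
\end{equation}
By~\eqref{eq:kernel} and Theorem~\ref{teo:heat}, applied to the finitely many words with $d_I\le2m\Df$, we may fix $b$ so small that, with $T_t\coloneqq T_{b,t}$,
\begin{equation}\label{eq:gauss}
[(t\Lc)^k\ee^{-\tau\Lc}u]_t\lesssim T_tu\qquad(0\le k\le m,\ \ t/2\le\tau\le2t)
\end{equation}
for every tempered function $u$.

\begin{lem}\label{lem:synthesis}
Let $v$ and $(s,x)\mapsto u_s(x)$ be smooth on $G$ and on $(0,1]\times G$, respectively, and assume that $K\coloneqq\norm{[v]_1}_p+\As^p([u_t]_t)$ is finite. Then the integral in
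\[
u\coloneqq v+\int_0^1u_s\,\frac{\dd s}s
\]
converges absolutely almost everywhere, and $\norm u_{A^p}\lesssim K$.
\end{lem}

\begin{proof}
By~\eqref{eq:A2}, $\norm[\big]{\int_0^1[u_s]_s\frac{\dd s}s}_p\lesssim K$. Hence the integral converges, $\norm{\ee^{-\Lc}u}_p\lesssim\norm u_p\lesssim K$, and $[u_s]_s$ is tempered for almost every $s$. For such $s$,
\[
W_tu_s=(t\Lc)^m\ee^{-t\Lc}u_s=(t/s)^m\,\ee^{-t\Lc}(s\Lc)^mu_s.
\]
Applying~\eqref{eq:gauss} and~\eqref{eq:leibniz} to the first expression if $s\le t$, and to the second one if $s>t$, we get $\abs{W_tu_s}\lesssim\min(1,t/s)^m\,T_t[u_s]_s$. In the same way, $\abs{W_tv}\lesssim t^mT_t[v]_1$. By Fubini's theorem,
\[
\abs{W_tu}\lesssim T_t\Big(t^m[v]_1+\int_0^1\min(1,t/s)^m[u_s]_s\,\frac{\dd s}s\Big),
\]
so that $\As^p(W_tu)\lesssim K$ by~\eqref{eq:A1} and~\eqref{eq:A3}.
\end{proof}

Now set
\[
P_t\coloneqq\sum_{k=0}^{m-1}\frac{(2t\Lc)^k}{k!}\ee^{-2t\Lc},\qquad
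R_t\coloneqq-t\partial_tP_t=\frac{2^m}{(m-1)!}\,\ee^{-t\Lc}W_t.
\]
Time is doubled so that one heat operator is left over when $W_t$ is factored out of $R_t$, and $\ee^{-\Lc}$ out of $P_1$. Thus,~\eqref{eq:gauss} gives
\begin{equation}\label{eq:PR}
[R_tf]_t\lesssim T_tW_tf,\qquad[P_1f]_1\lesssim T_1\ee^{-\Lc}f,\qquad[P_tu]_t\lesssim T_tu
\end{equation}
for every $f\in\Sc'(G)$ and every tempered function $u$.

\begin{lem}\label{lem:analysis}
If $f\in A^p$, then
\[
\norm{[P_1f]_1}_p+\As^p([R_tf]_t)\lesssim\norm f_{A^p}.
\]
In addition, $f\in L^p(\beta)$, $\norm f_p\lesssim\norm f_{A^p}$, and, almost everywhere,
\begin{equation}\label{eq:calderon}
f=\lim_{t\to0^+}P_tf=P_1f+\int_0^1R_sf\,\frac{\dd s}s.
\end{equation}
\end{lem}

\begin{proof}
The first estimate follows from~\eqref{eq:PR}, Lemma~\ref{lem:max}~(i), and~\eqref{eq:A1}. By~\eqref{eq:A2}, the function $\abs{P_1f}+\int_0^1\abs{R_sf}\frac{\dd s}s$ then has $L^p$ norm $\lesssim\norm f_{A^p}$. Therefore $P_tf=P_1f+\int_t^1R_sf\frac{\dd s}s$ converges almost everywhere as $t\to0^+$, and also in $\Sc'(G)$ by dominated convergence. Its limit in $\Sc'(G)$ is $f$, by Theorem~\ref{teo:heat}.
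\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Set $v\coloneqq(P_1f)(P_1g)$ and
\[
u_t\coloneqq-t\partial_t\big((P_tf)(P_tg)\big)=(R_tf)(P_tg)+(P_tf)(R_tg).
\]
By Lemma~\ref{lem:analysis}, $(P_tf)(P_tg)\to fg$ almost everywhere as $t\to0^+$. Hence $fg=v+\int_0^1u_s\frac{\dd s}s$, which is~\eqref{eq:product}. By~\eqref{eq:leibniz} and~\eqref{eq:PR},
\[
[v]_1\lesssim[P_1f]_1\,T_1g,\qquad[u_t]_t\lesssim[R_tf]_t\,T_tg+[R_tg]_t\,T_tf.
\]
We now apply H\"older's inequality on $G$. If $A=B$, we do so for each $t$ and use Lemma~\ref{lem:max}~(i). If $A=F$, we first bound $T_tf$ and $T_tg$ by $T_b^*f$ and $T_b^*g$, take these out of the $L^q_t$ norm, and use Lemma~\ref{lem:max}~(ii). In both cases,
\[
\norm{[v]_1}_p+\As^p([u_t]_t)\lesssim\Big(\norm{[P_1f]_1}_{p_1}+\As^{p_1}([R_tf]_t)\Big)\norm g_{p_2}+\norm f_{p_3}\,\As^{p_4}([R_tg]_t).
\]
Lemmas~\ref{lem:synthesis} and~\ref{lem:analysis} complete the proof.
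\end{proof}

\section{Pointwise Multipliers}\label{sec:4}

Fix $\rho>\delta>0$, a countable family $(x_j)$ in $G$ such that the balls $B(x_j,\delta)$ are pairwise disjoint, and smooth functions $\phi_j\ge0$, supported in $B_j\coloneqq B(x_j,\rho)$, such that $\sum_j\phi_j=1$ and $\sup_j\norm{X_I\phi_j}_\infty<\infty$ for every $I$. Comparing Haar measures, one sees that the $B_j$ have bounded overlap. Such a partition is obtained by translating a bump function to the points of a maximal $2\delta$-separated set and normalizing. For a family of scalars $a=(a_j)$, write $\phi_a\coloneqq\sum_ja_j\phi_j$. Fix also a non-zero $\eta\in C_c^\infty(G)$.

\begin{deff}
For a locally integrable function $g$, set
\begin{align*}
\norm g_\mult&\coloneqq\sup\big\{\norm{fg}_{A^{p,q}_\alpha(\beta)}\colon f\in C_c^\infty(G),\ \norm f_{A^{p,q}_\alpha(\beta)}\le1\big\},\\
\norm g_M&\coloneqq\sup\big\{\norm{\phi_ag}_{A^{p,q}_\alpha(\beta_L)}\colon\norm a_{\ell^p}\le1\big\},\\
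\norm g_\unif&\coloneqq\sup\big\{\norm{\eta(x\,\cdot\,)g}_{A^{p,q}_\alpha(\beta_L)}\colon x\in G\big\}.
\end{align*}
\end{deff}

Nothing is lost by considering only functions: by Lemma~\ref{lem:analysis}, a distribution for which one of these quantities is finite lies locally in $L^p$. The last two norms define the spaces $M^{p,q}_\alpha$ (for $A=B$) and $A^{p,q}_{\alpha,\unif}(\beta_L)$ of~\cite{Calzi}, where the choice of the partition is left free; we have chosen a non-negative one.

\begin{teo}\label{teo:mult}
Assume that either $\alpha>Q_*/p$, or $A=B$, $q=1$, and $\alpha=Q_*/p>0$. Then $\norm g_\mult\asymp\norm g_M$, and
\begin{equation}\label{eq:bilinear}
\norm{fg}_{A^{p,q}_\alpha(\beta)}\lesssim\norm f_{A^{p,q}_\alpha(\beta)}\norm g_M
\end{equation}
for every $f\in A^{p,q}_\alpha(\beta)$. If, in addition, $A=F$ or $p\le q$, then $\norm g_M\asymp\norm g_\unif$.
\end{teo}

This contains~\cite[Theorems 5.4, 6.6, and 6.10]{Calzi}. Multipliers are there tested on $\Sc(G)$ instead of $C_c^\infty(G)$, which makes no difference in view of~\eqref{eq:bilinear}. On $\mathbb{R}^n$, the uniform condition goes back to Strichartz~\cite{Strichartz}, and the Besov case was completed by Nguyen and Sickel~\cite{NS}; for sub-Laplacians, cf.~\cite{BPV3}.

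The restriction on $\alpha$ is only needed in the following form of the embedding into $L^\infty$. Fix $\kappa>0$ such that $\ee^{-\kappa\abs{\,\cdot\,}_*}\in L^1(\beta_L)$.

\begin{lem}\label{lem:majorant}
Keep the assumptions of Theorem~\ref{teo:mult}, and let $\beta=\beta_L$. For every non-zero $f\in A^p$ there is $V\colon G\to(0,\infty)$ such that $\abs f\le V$ almost everywhere, $V(y)\le\ee^{\kappa d(x,y)}V(x)$ for all $x,y\in G$, and
\[
\norm V_\infty+\norm{(V(x_j))}_{\ell^p}\lesssim\norm f_{A^p}.
\]
\end{lem}

\begin{proof}
If $p=\infty$, take the constant $V=\norm f_\infty$. Otherwise, set $Eu(x)\coloneqq\norm{\ee^{-\kappa d(x,\,\cdot\,)}u}_p$, so that $Eu(y)\le\ee^{\kappa d(x,y)}Eu(x)$ and $\norm{Eu}_p\lesssim\norm u_p$. By H\"older's inequality and~\eqref{eq:absorb}, $(T_tu)^p\lesssim T_t(\abs u^p)\lesssim t^{-Q_*/\Df}(Eu)^p$. Thus,~\eqref{eq:PR} and~\eqref{eq:calderon} show that, almost everywhere,
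\[
\abs f\le V\coloneqq C\,E(\ee^{-\Lc}f)+C\int_0^1t^{-Q_*/(p\Df)}E(W_tf)\,\frac{\dd t}t
\]
for a suitable constant $C$. We claim that
\[
\norm V_p\lesssim\norm{\ee^{-\Lc}f}_p+\int_0^1t^{-Q_*/(p\Df)}\norm{W_tf}_p\,\frac{\dd t}t\lesssim\norm f_{A^p}.
\]
The first inequality is Minkowski's. If $A=B$, the second one is H\"older's. If $A=F$, write $W_tf=(t/s)^m\ee^{-(t-s)\Lc}W_sf$ for $s\in[t/4,t/2]$, use~\eqref{eq:gauss}, and average in $s$ to get
\[
\abs{W_tf}\lesssim T_t\Big(\int_{t/4}^{t/2}\abs{W_sf}\,\frac{\dd s}s\Big)\lesssim t^\theta\,T_t\big(\norm{s^{-\theta}W_sf}_{L^q_s}\big).
\]
Then $\norm{W_tf}_p\lesssim t^\theta\norm f_{A^p}$, and the claim follows since $\alpha>Q_*/p$.

Finally, $V$ inherits the inequality $V(y)\le\ee^{\kappa d(x,y)}V(x)$ from $E$. Hence $V$ vanishes nowhere and $V(x)\lesssim\norm{\one_{B(x,\delta)}V}_p$ for every $x$. This gives both bounds, as the $B(x_j,\delta)$ are disjoint.
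\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:mult}]
\textsc{Step I} We reduce to the case $\beta=\beta_L$. The character $\chi=\Delta_L^{1/p}$ satisfies $X_I\chi=(X_I\chi)(e)\chi$, so that $[\chi u]_t\lesssim\chi[u]_t$. Moreover, $\norm{\chi u}_{L^p(\beta_L)}=\norm u_{L^p(\beta)}$. Multiply~\eqref{eq:calderon} by $\chi$, and apply Lemma~\ref{lem:synthesis} for $\beta_L$ and Lemma~\ref{lem:analysis} for $\beta$. This gives $\norm{\chi f}_{A^{p,q}_\alpha(\beta_L)}\lesssim\norm f_{A^{p,q}_\alpha(\beta)}$. The same argument applies to $\chi^{-1}$, with the two measures exchanged. Thus, $f\mapsto\chi f$ is an isomorphism between the two spaces, which preserves $C_c^\infty(G)$ and commutes with multiplication by $g$. From now on, $\beta=\beta_L$.

\textsc{Step II} Let $N$ be defined as $\norm g_M$, but using only finitely supported $a$. By the bounded overlap and Lemma~\ref{lem:majorant},
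\begin{equation}\label{eq:bounded}
\norm g_\infty\lesssim\sup_j\norm{\phi_jg}_\infty\lesssim N.
\end{equation}
If $N<\infty$ and the $a^{(k)}$ are finite truncations exhausting $a\in\ell^p$, then $\phi_{a^{(k)}}g\to\phi_ag$ boundedly almost everywhere. The images of these functions under $\ee^{-\Lc}$ and $W_t$ then converge pointwise, and Fatou's lemma shows that $N=\norm g_M$.

For finitely supported $a$, Lemma~\ref{lem:synthesis} with $u_s=0$ gives $\norm{\phi_a}_{A^p}\lesssim\norm{[\phi_a]_1}_p\lesssim\norm a_{\ell^p}$. Therefore $\norm g_M\lesssim\norm g_\mult$. Likewise, $\norm{\eta(x\,\cdot\,)}_{A^p}\lesssim\norm{[\eta]_1}_p$ by left invariance, so that $\norm g_\unif\lesssim\norm g_\mult$.

\textsc{Step III} We prove~\eqref{eq:bilinear}, which also gives $\norm g_\mult\lesssim\norm g_M$. Assume that $f\ne0$ and $\norm g_M<\infty$. Take $V$ as in Lemma~\ref{lem:majorant}, and set
\[
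w\coloneqq\sum_jV(x_j)\phi_j,\qquad\tilde g\coloneqq wg.
\]
By the definition of $\norm g_M$, we have $\norm{\tilde g}_{A^p}\lesssim\norm f_{A^p}\norm g_M$. Since $V\asymp V(x_j)$ on $B_j$, we have $w\asymp V$ and $[w]_1\lesssim V$, whence $[1/w]_t\le[1/w]_1\lesssim1/V$ by the chain rule. In addition, $T_tV\lesssim V\,T_{b/2,t}1\lesssim V$ by~\eqref{eq:absorb}, so that~\eqref{eq:PR} gives
\[
[P_tf]_t\lesssim V,\qquad[P_t\tilde g]_t\lesssim\norm g_\infty V.
\]
Now write~\eqref{eq:product} for $f$ and $\tilde g$, and divide by $w$. We get $fg=v+\int_0^1u_s\frac{\dd s}s$, where
\[
v=\frac{(P_1f)(P_1\tilde g)}w,\qquad u_t=\frac{(R_tf)(P_t\tilde g)+(P_tf)(R_t\tilde g)}w.
\]
When we apply~\eqref{eq:leibniz}, the factors $V$ and $1/V$ cancel:
\[
[v]_1\lesssim[P_1\tilde g]_1,\qquad[u_t]_t\lesssim\norm g_\infty[R_tf]_t+[R_t\tilde g]_t.
\]
By Lemmas~\ref{lem:synthesis} and~\ref{lem:analysis}, $\norm{fg}_{A^p}\lesssim\norm g_\infty\norm f_{A^p}+\norm{\tilde g}_{A^p}$. Together with~\eqref{eq:bounded}, this proves~\eqref{eq:bilinear}.

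\textsc{Step IV} It remains to show that $\norm g_M\lesssim\norm g_\unif$ if $A=F$ or $p\le q$. In these cases,
\begin{equation}\label{eq:overlap}
\norm[\Big]{\sum_j\one_{B_j}v_j}_p\lesssim\norm[\big]{\norm{v_j}_p}_{\ell^p_j},\qquad
\As^p\Big(\sum_j\one_{B_j}u_{j,t}\Big)\lesssim\norm[\big]{\As^p(u_{j,t})}_{\ell^p_j}.
\end{equation}
The first inequality follows from the bounded overlap. The second follows from the first, preceded by the triangle inequality in $L^q_t$ if $A=F$, and followed by Minkowski's inequality if $A=B$ and $p\le q$.

Choose finitely many $z_i\in G$ such that $\sigma\coloneqq\sum_i\abs{\eta(z_i\,\cdot\,)}^2$ is strictly positive on the closure of $B(e,\rho)$, and set
\[
\eta_{ij}\coloneqq\eta(z_ix_j^{-1}\,\cdot\,),\qquad\psi_{ij}\coloneqq\phi_j\,\overline{\eta_{ij}}/\sigma(x_j^{-1}\,\cdot\,),
\]
with $\psi_{ij}=0$ outside $B_j$. Then $\phi_j=\sum_i\psi_{ij}\eta_{ij}$, and $[\psi_{ij}]_t\lesssim\one_{B_j}$ by left invariance. If $\norm g_\unif<\infty$ and $a$ is finitely supported, then~\eqref{eq:calderon} gives
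\[
\phi_ag=\sum_{i,j}a_j\psi_{ij}P_1(\eta_{ij}g)+\int_0^1\sum_{i,j}a_j\psi_{ij}R_s(\eta_{ij}g)\,\frac{\dd s}s.
\]
Applying in turn Lemma~\ref{lem:synthesis},~\eqref{eq:leibniz},~\eqref{eq:overlap}, and Lemma~\ref{lem:analysis}, we obtain
\[
\norm{\phi_ag}_{A^p}\lesssim\sum_i\norm[\big]{a_j\norm{\eta_{ij}g}_{A^p}}_{\ell^p_j}\lesssim\norm a_{\ell^p}\norm g_\unif.
\]
Since $N=\norm g_M$ by \textsc{step II}, the proof is complete.
\end{proof}

\end{document}
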